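# Parallel retrieval of correlated patterns at high storage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agliari, Barra, De Antoni and Galluzzi solved, for a fixed number of patterns, a Hopfield network in which consecutive patterns are coupled with strength $a$ and a fraction $d$ of the pattern entries is blank. We study this network with $P\sim\alpha N$ patterns, without any replica ansatz. For all values of the parameters, we prove that its free energy is that of a network of Gaussian patterns together with a finite chain of the original ones, up to an error that vanishes as the chain grows. For $a\le1/2$ this yields the thermodynamic limit and a variational formula at every load, temperature and dilution; such a formula was known only for $a=d=0$. We then locate equilibrium retrieval for every $a$. It persists as $\alpha\to0$ if and only if $d<2/3$ and $T<(1-d)(1+2a)$. It is absent at all temperatures above an explicit load, equal to $(\pi/2-1)^2$ for the standard Hopfield model. When $a>0$, the retrieval of one pattern forces that of arbitrarily many.

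## 1 Introduction

Since the work of Hopfield [1] and of Amit, Gutfreund and Sompolinsky [2], associative memory has been a chapter of statistical mechanics. The theory has two regimes. With few patterns, the network resembles a ferromagnet with several order parameters. With a number of patterns proportional to the number of neurons, the patterns that are not recalled form a spin glass, which competes with those that are.

Two modifications of the model allow several patterns to be recalled together. Griniasty, Tsodyks and Amit [3] coupled each pattern to its neighbours in a learning sequence, and Cugliandolo and Tsodyks [4] analysed this rule at high storage by non-rigorous methods. Agliari, Barra, Galluzzi, Guerra and Moauro [5] allowed blank entries, which leave neurons free for other patterns. Agliari, Barra, De Antoni and Galluzzi [6] combined the two mechanisms and obtained the free energy and the self-consistency equations for a fixed number of patterns.

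At high storage, rigorous results were long limited to small load or high noise; see for instance [7]. For the standard model, Barra and Durante [8] have now proved that the thermodynamic limit exists, and Ali, Boursier, Chen, Ho, Issa and Mourrat [9] have identified it. Gaussian patterns are treated in [10] and, as a case of orthogonally invariant couplings, in [11]. These results do not cover the network of [6]. Its couplings are not orthogonally invariant and its patterns are not exchangeable. Moreover, for $a>1/2$ its kernel is indefinite, so the Boltzmann machine representation on which [9] rests has no real form.

Here we treat the network of [6] at high storage. From [9] we take the idea of keeping the few patterns with a large overlap and replacing the others by Gaussian ones. We carry it out directly on the Mattis magnetizations, so that the kernel need not be positive. We then determine when retrieval occurs and how many patterns it involves.

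Section 2 defines the model and Section 3 recalls the known cases. Section 4 states the results and Section 5 discusses their scope. The proofs are in the appendices.

## 2 Modelization

Consider $N$ neurons $\sigma_i=\pm1$ and $P$ patterns with independent *diluted* entries,
$$
\mathbb P(\xi_i^\mu=0)=d,\qquad \mathbb P(\xi_i^\mu=1)=\mathbb P(\xi_i^\mu=-1)=\frac{1-d}{2},\qquad 0\le d<1 .
$$
The labels $\mu$ lie on a ring. The matrix $X$ has entries $X_{\mu\mu}=1$ and $X_{\mu,\mu\pm1}=a\ge0$, and is zero elsewhere. The Mattis magnetizations, the partition function and the free energy at noise level $T=1/\beta\in(0,\infty)$ are
$$
m^\mu=\frac1N\sum_i\xi_i^\mu\sigma_i,\qquad
Z_N=\mathsf E_\sigma\, e^{\frac{\beta N}{2}(m,Xm)},\qquad
F_N=\frac1N\mathbb E\ln Z_N , \tag{1}
$$
where $\mathsf E_\sigma=2^{-N}\sum_\sigma$ and $\mathbb E$ averages over the patterns. We assume $P/N\to\alpha\in(0,\infty)$ and set
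$$
v=1-d,\qquad \lambda=1+2a=\|X\|,\qquad x(\theta)=1+2a\cos\theta,\qquad T_c=v\lambda .
$$

We write $\langle\cdot\rangle$ for the Gibbs average and $Z_N[A]$ for the partition function restricted to a set $A$ of configurations. A property holds for *typical configurations* if the expectation of its Gibbs probability tends to one. The Euclidean norm is $|\cdot|$, and $\gamma$ denotes a standard Gaussian variable.

## 3 Generalizations

Three neighbouring models have been solved.

For fixed $P$, the free energy of [6] is obtained by extremizing
$$
\mathbb E\ln\cosh\big[\beta(\xi,Xm)\big]-\frac\beta2(m,Xm), \tag{2}
$$
which leads to $m=\mathbb E\,\xi\tanh[\beta(\xi,Xm)]$.

For $a=d=0$ and $\alpha>0$, it is proved in [9] that the network is equivalent to a Gaussian one with a single binary pattern added. Its free energy equals the Gaussian one for $T\ge1$, and exceeds it for $\alpha<(\pi-2)^2/(8\pi)$ and $T$ small.

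Finally, replace the patterns in (1) by centred Gaussian ones $g^\mu$, with independent entries of variance $v$, and call their magnetizations $w^\mu$. The exponent becomes $\frac12(\sigma,J\sigma)$, where $J=\beta g^{\mathsf T}Xg/N$ is orthogonally invariant. The spectral law of $J$ converges almost surely to a law $\rho$ [12]. For large $t$, the transform $G(t)=\int(t-s)^{-1}\rho(ds)$ solves
$$
t=\frac1{G(t)}+R(G(t)),\qquad R(z)=\frac\alpha\pi\int_0^\pi\frac{\beta v\,x(\theta)}{1-z\beta v\,x(\theta)}\,d\theta . \tag{3}
$$
We use the following result as an input.

**Theorem 0** ([11], main theorem and its external-field extension). *Let $J_N$ be a deterministic diagonal matrix conjugated by a Haar orthogonal matrix. Suppose that its spectral law converges to a compactly supported law $\rho$, and that its extreme eigenvalues converge to the edges of the support. Let $h\in\mathbb R^N$ be deterministic, with empirical law converging to $\nu$ in Wasserstein-1 distance. Then*
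$$
\frac1N\mathbb E\ln\mathsf E_\sigma\, e^{\frac12(\sigma,J_N\sigma)+(h,\sigma)}\longrightarrow\mathcal F(\rho,\nu),
$$
*where the limit depends only on $\rho$ and $\nu$.*

The functional $\mathcal F$ is given in [11] by a variational formula of Parisi type, whose form plays no role in our proofs. At zero field it reads
$$
\mathcal F(\rho,\delta_0)=\inf_p\sup_q\Big\{\ell(q)+\frac12\int_0^1pq+\frac12\int_0^1\widehat R\Big(1-r-\int_0^1(p(s)-r)_+\,ds\Big)dr\Big\}. \tag{4}
$$
Here $p:(0,1)\to[0,1]$ is nondecreasing, and $\widehat R(z)=G^{-1}(z)-1/z$. The inverse is taken to the right of the upper edge of $\rho$, and is set equal to that edge when there is no solution. The step function $q$ has values $0\le q_0\le\dots\le q_{k-1}$ on consecutive intervals with left endpoints $0=\zeta_0<\dots<\zeta_{k-1}$. Lastly, $\ell(q)=f_{-1}(0)-q_{k-1}/2$, where
$$
f_{k-1}=\ln\cosh,\qquad f_{j-1}(y)=\zeta_j^{-1}\ln\mathbb E\, e^{\zeta_jf_j(y+\gamma\sqrt{q_j-q_{j-1}})},
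$$
with $q_{-1}=0$ and a plain expectation at $j=0$.

From now on $\rho$ is the law defined by (3), and $F^G=\mathcal F(\rho,\delta_0)$.

## 4 General case

### 4.1 Free energy

Add to the $P$ Gaussian patterns $K$ independent diluted ones, coupled among themselves by a $K\times K$ matrix $Y$:
$$
F_N[Y]=\frac1N\mathbb E\ln\mathsf E_\sigma\exp\Big\{\frac{\beta N}2\big[(w,Xw)+(m,Ym)\big]\Big\}.
$$
Let $X_K$ be the kernel of an open chain, that is, the $K\times K$ tridiagonal matrix with $1$ on the diagonal and $a$ next to it.

**Theorem 1.** *For all $a,d,\alpha,\beta$ there is a constant $C$ such that, for every $K\ge1$,*
$$
0\le\liminf_{N\to\infty}\big(F_N-F_N[X_K]\big)\le\limsup_{N\to\infty}\big(F_N-F_N[X_K]\big)\le CK^{-1/3}.
$$
*Moreover, $\liminf F_N\ge F^G$.*

For $a\le1/2$ the chain acts as a random external field, and the limit can be computed.

**Theorem 2.** *Let $a\le1/2$. For all $d,\alpha,\beta$, the quantity $N^{-1}\ln Z_N$ converges almost surely and in mean to*
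$$
F=\sup_{K\ge1}\ \sup_{y\in[-1,1]^K}\Big\{\mathcal F\Big(\rho,\ \mathrm{Law}\big[\beta(\xi,X_Ky)\big]\Big)-\frac\beta2(y,X_Ky)\Big\}, \tag{5}
$$
*where $\xi$ has $K$ independent diluted entries. Keeping a single value of $K$ gives an error of at most $CK^{-1/3}$.*

Setting $\alpha=0$ in (3) gives $\rho=\delta_0$, and $\mathcal F(\delta_0,\nu)=\int\ln\cosh d\nu$. The bracket in (5) is then the low-storage functional (2) for an open chain.

### 4.2 Parallel retrieval

For $a=d=0$, the authors of [9] expect the inequality $F>F^G$ to correspond to retrieval. Part (i) below proves that it implies retrieval, for all $a$ and $d$.

**Theorem 3.**

*(i) If $\liminf F_N>F^G$, there is $\eta>0$ such that typical configurations have $\|m\|_\infty>\eta$.*

*(ii) Let $a>0$. For every $\eta>0$ and $k\ge1$ there is $\eta_k>0$ such that typical configurations have the following property. Whenever $|m^\mu|\ge\eta$, at least $k$ of the magnetizations $m^{\mu+1},\dots,m^{\mu+2k}$ have modulus at least $\eta_k$.*

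The pure state and the correlated attractor of finite range described in [3, 6] at $T=0$ therefore acquire unbounded range in equilibrium at $T>0$, whatever the load.

### 4.3 Phase diagram

Define $\tau_d\ge0$ by $\mathbb P(|\gamma|\le\tau_d)=d$, and put
$$
r_d=\frac\pi2(1-d)\,e^{\tau_d^2},\qquad
\frac1{\alpha_*(a,d)}=\frac1\pi\int_0^\pi\Big(\frac{x(\theta)}{r_d\lambda-x(\theta)}\Big)^2d\theta . \tag{6}
$$
We show in Appendix D that $r_d>1$.

**Theorem 4.** *Let $a\ge0$ be arbitrary.*

*(i) If $T>T_c$ or $\alpha>\alpha_*(a,d)$, then $F_N\to F^G$, and for every $\eta>0$ typical configurations have $\|m\|_\infty<\eta$.*

*(ii) If $T<T_c$ and $d<2/3$, there are $\alpha_0,\delta,\eta>0$ such that, for every $\alpha<\alpha_0$, we have $\liminf F_N\ge F^G+\delta$ and typical configurations have $\|m\|_\infty>\eta$.*

*(iii) If $T\ge T_c$ or $d\ge2/3$, then for every $\eta>0$ there is $\alpha_0>0$ such that, for every $\alpha<\alpha_0$, typical configurations have $\|m\|_\infty<\eta$.*

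Parts (ii) and (iii) give the exact retrieval region at vanishing load. For $a=d=0$, retrieval at small load goes back to [7]. The critical dilution $2/3$ is the point at which the fourth cumulant of the entries changes sign, and it depends neither on $a$ nor on $T<T_c$. The related question of the local stability of symmetric states, at $a=0$ and sub-extensive load, is studied in [13].

Part (i) is informative already for the standard model, where $\alpha_*=(\pi/2-1)^2\approx0.326$. Above this load it extends the equality $F=F^G$ of [9] from $T\ge1$ to all temperatures.

## 5 Discussion

At high storage the network splits into two parts. The patterns that are not recalled form a spin glass, which depends on the dilution only through the variance $1-d$. The recalled patterns form a chain, which depends on the full law of the entries. For $a>0$, no fixed number of patterns accounts for all the macroscopic overlaps of a retrieval state.

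Some questions are not settled here. When $a>1/2$, $T\le T_c$ and $\alpha\le\alpha_*$, Theorems 1, 3 and 4 apply, but we do not prove that $F_N$ converges. By Theorem 1, it would suffice to have the analogue of Theorem 0 with prescribed magnetizations on finitely many groups of sites. We do not claim that $\alpha_*$ is sharp, and for $d\ge2/3$ we do not exclude overlaps that are positive but vanish with $\alpha$. All statements concern equilibrium, so metastable retrieval may occupy a larger region.

## Appendices

Unless stated otherwise, the positive constants $C,c$ depend only on $\beta,a,d$ and an upper bound on $\alpha$.

### Appendix A. Proof of Theorem 1

We use two elementary facts.

*Norm bound.* Let $\Lambda$ be the operator norm of the pattern matrix divided by $\sqrt N$, so that $|m(\sigma)|\le\Lambda$ for all $\sigma$. Suppose the entries are independent, each being diluted, Gaussian or a mixture of the two. Then all moments of $\Lambda$ are bounded uniformly in $N$, and $\mathbb P(\Lambda>B)\le2e^{-N}$ for a constant $B\ge1$ [14, Theorem 4.4.5].

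*Deletion.* Deleting patterns from a quadratic energy whose kernel has nonnegative diagonal cannot increase the mean free energy. Indeed, by Jensen's inequality we may average the exponent over these patterns. The cross terms then vanish and the diagonal terms are nonnegative.

**The cutoff.** Fix smooth functions $\chi,\psi$ with bounded derivatives such that:

- $\chi(s)=s$ on $[-2,2]$, and $|\chi(s)|\le\min(|s|,3)$;
- $0\le\psi\le1$, with $\psi=0$ on $[-1,1]$ and $\psi=1$ outside $[-2,2]$.

For a principal submatrix $Y$ of $X$ and $\varepsilon\in(0,1]$, define
$$
u_\varepsilon(m)=\frac{\varepsilon^2}2\sum_{\mu,\nu}Y_{\mu\nu}\,\chi\Big(\frac{m^\mu}\varepsilon\Big)\chi\Big(\frac{m^\nu}\varepsilon\Big)-(9\lambda+1)\,\varepsilon^2\sum_\mu\psi\Big(\frac{m^\mu}\varepsilon\Big).
$$
Then $|u_\varepsilon|\le C|m|^2$. Also $u_\varepsilon\le\frac12(m,Ym)$ if $\|m\|_\infty\le2\varepsilon$, with equality if $\|m\|_\infty\le\varepsilon$. Let $n_\mu=|m^{\mu-1}|+|m^\mu|+|m^{\mu+1}|$, with absent patterns counted as zero. Direct differentiation gives
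$$
|\partial_\mu u_\varepsilon|\le C\min(\varepsilon,n_\mu),\qquad|\partial_\mu^2u_\varepsilon|\le C,\qquad|\partial^3_\mu u_\varepsilon|\le C/\varepsilon . \tag{7}
$$

Let $W(\sigma)$ be any integrable random function independent of the patterns in $m$. Put
$$
\Phi(W,Y)=\frac1N\mathbb E\ln\mathsf E_\sigma e^{W+\frac{\beta N}2(m,Ym)},\qquad
\Phi_\varepsilon(W,Y)=\frac1N\mathbb E\ln\mathsf E_\sigma e^{W+\beta Nu_\varepsilon(m)} .
$$
A superscript $\xi$ or $g$ indicates diluted or Gaussian patterns.

**Lemma A1.** *For fixed $\varepsilon$, uniformly in $W$ and $Y$:*

*(a) $|\Phi^\xi_\varepsilon(W,Y)-\Phi^g_\varepsilon(W,Y)|\le C\varepsilon+o(1)$;*

*(b) $\Phi_\varepsilon(W,Y)\le\Phi(W,Y)+o(1)$, for both laws;*

*(c) $\Phi^g(W,X)\le\Phi^g_\varepsilon(W,X)+o(1)$.*

*Proof.* (a) We use Lindeberg's method, applied to spin glasses in [15] and to the Hopfield model in [9]. Let each entry be, independently, Gaussian with probability $s$ and diluted otherwise. Let $f_{i\mu}(t)$ be the logarithm of the cutoff partition function when the entry $(i,\mu)$ is set to $t$, and let $\langle\cdot\rangle_t$ be the corresponding Gibbs average. The $s$-derivative of the mean logarithm is
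$$
\sum_{i,\mu}\mathbb E\big[f_{i\mu}(g)-f_{i\mu}(\xi)\big], \tag{8}
$$
where $g$ and $\xi$ are fresh single entries.

With $U=\beta Nu_\varepsilon$ and primes denoting $t$-derivatives,
$$
f_{i\mu}'''=\langle U'''\rangle_t+3\,\mathrm{Cov}_t(U',U'')+\big\langle(U'-\langle U'\rangle_t)^3\big\rangle_t .
$$
Since $dm^\mu/dt=\sigma_i/N$, the bounds (7) give
$$
|f'''_{i\mu}(t)|\le C\Big(\varepsilon\langle n_\mu^2\rangle_t+\frac\varepsilon N+\frac1{\varepsilon N^2}\Big).
$$
They also give $|U'|\le C$, whence
$$
\langle n_\mu^2\rangle_t\le2e^{C|t-t'|}\Big(\langle n_\mu^2\rangle_{t'}+\frac{|t-t'|^2}{N^2}\Big). \tag{9}
$$

Expand $f_{i\mu}$ at $0$. The terms of order at most two cancel in (8). By (9) with $t'=0$, each summand is then bounded in modulus by
$$
C\Big(\varepsilon\,\mathbb E\langle n_\mu^2\rangle_0+\frac\varepsilon N+\frac1{\varepsilon N^2}\Big).
$$
The actual entry $(i,\mu)$ is independent of $\langle n^2_\mu\rangle_0$ and lies in $[-1,1]$ with probability at least $1/2$. A second use of (9) therefore gives $\mathbb E\langle n_\mu^2\rangle_0\le C(\mathbb E\langle n_\mu^2\rangle+N^{-2})$. The Gibbs measure on the right is the interpolating one, which is the same for all $(i,\mu)$. Since $\sum_\mu n_\mu^2\le9\Lambda^2$, the modulus of (8) is at most $C\varepsilon N+C/\varepsilon$. Integration over $s$ proves (a).

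(b) Let $\Delta_\mu$ be the sum of the terms of $u_\varepsilon$ containing $m^\mu$. Let $\langle\cdot\rangle_{(\mu)}$ be the cutoff Gibbs measure without these terms; it is independent of pattern $\mu$. By (7), $\Delta_\mu\ge-C\varepsilon|m^\mu|$. If $|m^\mu|>2\varepsilon$, then
$$
\Delta_\mu\le\varepsilon^2\big(\tfrac92+18a-9\lambda-1\big)\le-\varepsilon^2 .
$$
By Jensen's inequality, the cutoff measure satisfies
$$
\big\langle\mathbf 1_{|m^\mu|>2\varepsilon}\big\rangle\le\frac{e^{-\beta N\varepsilon^2}}{\langle e^{\beta N\Delta_\mu}\rangle_{(\mu)}}\le\exp\Big\{-\beta N\varepsilon\big(\varepsilon-C\langle|m^\mu|\rangle_{(\mu)}\big)\Big\}.
$$

Independence gives $\mathbb E\langle(m^\mu)^4\rangle_{(\mu)}\le3/N^2$. So, outside an event of probability $C/(\varepsilon^4N)$, the right side is at most $e^{-\beta N\varepsilon^2/2}$ for every $\mu$. For large $N$, half of the cutoff measure then lies on $\|m\|_\infty\le2\varepsilon$, and the cutoff partition function is at most twice the full one. On the exceptional event the two logarithms differ by at most $CN\Lambda^2$, which contributes $o(N)$ by the Cauchy–Schwarz inequality.

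(c) The real Fourier matrix $O$ diagonalizes $X$, and its entries are bounded by $\sqrt{2/P}$. Let $Q=O\,\mathrm{diag}(s_1,\dots,s_P)\,O^{\mathsf T}$, with independent uniform signs $s_j$. The map $g\mapsto Qg$ preserves the law of $g$, leaves the full Gibbs measure unchanged, and sends $w$ to $Qw$. The average of $((Qw)^\mu)^4$ over the signs is at most $3(2|w|^2/P)^2$. Hence
$$
\mathbb E\big\langle\mathbf 1_{\|w\|_\infty>\varepsilon}\big\rangle\le\frac{12\,\mathbb E\Lambda^4}{\varepsilon^4P}\longrightarrow0 .
$$
With probability tending to one, the full partition function is thus at most twice the cutoff one. The exceptional event is handled as in (b). ∎

For a set $S$ of labels and $\kappa\in[0,1]$, define, with diluted patterns,
$$
Z_S=\mathsf E_\sigma\, e^{W_S+\beta Nu_\varepsilon(m_{S^c})},\qquad W_S=\frac{\beta N}2\big(m_S,(X|_S+\kappa I)\,m_S\big),
$$
where $u_\varepsilon$ is built on $X|_{S^c}$. Taking all labels and $\kappa=0$ gives $Z_N$.

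**Lemma A2.** *For every $q\ge2$, $\ \|\ln Z_S-\mathbb E\ln Z_S\|_{L^q}\le C_q\sqrt N$, uniformly in $S,\kappa,\varepsilon$.*

*Proof.* Changing the entry $(i,\mu)$ changes the exponent by at most $C(n_\mu+1/N)$, which is bounded. It therefore changes $\ln Z_S$ by at most $C\langle n_\mu+1/N\rangle$. The squares of these bounds sum to some $V\le CN(1+\Lambda^2)$. The moment version of the Efron–Stein inequality [16, Theorem 2] bounds the centred $L^q$ norm by $C\sqrt q\,\|\sqrt V\|_{L^q}$. ∎

**Lower bound.** Delete patterns $K+1$ and $P$. Two independent chains remain, of lengths $K$ and $P'=P-K-2$. Let $W$ be the exponent of the first. By deletion and Lemma A1(b),
$$
F_N\ge\Phi^\xi(W,X_{P'})\ge\Phi^\xi_\varepsilon(W,X_{P'})-o(1).
$$
Close the long chain into a ring with $K+2$ fresh patterns. This changes $u_\varepsilon$ by at most $CK\varepsilon^2$. Parts (a) and (c) now give
$$
F_N\ge\Phi^g(W,X)-CK\varepsilon^2-C\varepsilon-o(1).
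$$
Since $\Phi^g(W,X)=F_N[X_K]$, the lower bound follows on letting $N\to\infty$ and then $\varepsilon\to0$. By deletion $F_N[X_K]\ge F_N[0]$, and $F_N[0]\to F^G$ by Lemma B below.

**Upper bound.** Suppose $\Lambda\le B$ and fix $\sigma$. At most $B^2/\varepsilon^2$ labels have $|m^\mu|>\varepsilon$. For $0\le r<\lceil1/\varepsilon\rceil$, let $S_r$ be the set of labels within distance $r$ of one of them. Each $S_r$ has at most $k=\lceil4B^2\varepsilon^{-3}\rceil$ elements.

The sets of ring edges leaving $S_r$ are disjoint for different $r$, and $\sum_\mu|m^\mu m^{\mu+1}|\le B^2$. So for some $S=S_r$ the edges leaving $S$ contribute at most $B^2\varepsilon$ to this sum. All magnetizations outside $S$ have modulus at most $\varepsilon$, and therefore
$$
\tfrac12(m,Xm)\le\tfrac12(m_S,X|_S\,m_S)+u_\varepsilon(m_{S^c})+aB^2\varepsilon .
$$
Let $\eta=0$ or $\eta>\varepsilon$. Then $\|m\|_\infty\ge\eta$ implies $|m_S|\ge\eta$, so that
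$$
Z_N[\|m\|_\infty\ge\eta]\le e^{N(C\varepsilon-\beta\kappa\eta^2/2)}\sum_{|S|\le k}Z_S .
$$

For $P>k$, each such $S$ is a union of arcs. Up to relabelling, $X|_S$ is thus a principal submatrix of $X_K$ for any $K\ge2k$. Lemma A1(a), (b) and deletion give, uniformly in $S$,
$$
\frac1N\mathbb E\ln Z_S\le\Phi^g(W_S,X|_{S^c})+C\varepsilon+o(1)\le F_N[X_K+\kappa I]+C\varepsilon+o(1).
$$
There are at most $(P+1)^k$ sets $S$. Lemma A2 with $q=4k$ gives $\mathbb E\max_S|\ln Z_S-\mathbb E\ln Z_S|=O(N^{3/4})$. Hence, with probability tending to one,
$$
\frac1N\ln Z_N[\|m\|_\infty\ge\eta]\le F_N[X_K+\kappa I]-\frac{\beta\kappa\eta^2}2+C\varepsilon . \tag{10}
$$

Take $\eta=\kappa=0$ and $\varepsilon$ a suitable multiple of $K^{-1/3}$, and apply Lemma A2 to $Z_N$. This proves the upper bound for large $K$. The remaining values of $K$ are absorbed in the constant, because all the free energies are bounded. ∎

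### Appendix B. Proof of Theorem 2

We first check that $J$ has no outliers. Realize $g$, up to scaling, as the off-diagonal block of a GOE matrix $A$ of size $N+P$. Let $\Pi=I_N\oplus0$ and $D=0\oplus X$, and fix $t_0$ in the support of $\rho$. Then
$$
J\oplus t_0I_P=c_N\,\Pi ADA\Pi+t_0(I-\Pi),
$$
with $c_N$ convergent. The commuting pair $(\Pi,D)$ converges strongly, meaning that the normalized traces and the norms of all its polynomials converge to those of the limit. By [17], this property is preserved almost surely when an independent GOE matrix is adjoined. Hence the extreme eigenvalues of $J$ converge to the edges of $\rho$.

**Lemma B.** *If the $K\times K$ matrix $Y$ is positive semidefinite, then*
$$
\lim_{N\to\infty}F_N[Y]=\sup_{y\in[-1,1]^K}\Big\{\mathcal F\big(\rho,\mathrm{Law}[\beta(\xi,Yy)]\big)-\frac\beta2(y,Yy)\Big\}.
$$

*Proof.* We use the usual linearization
$$
\tfrac12(m,Ym)=(m,Yy)-\tfrac12(y,Yy)+\tfrac12\big(m-y,Y(m-y)\big). \tag{11}
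$$
The first term produces bounded i.i.d. fields $h_i=\beta(\xi_i,Yy)$, independent of $J$. Conditionally on these fields and on the spectrum of $J$, Theorem 0 applies almost surely.

The free energy with these fields is bounded by a constant times $1+\Lambda^2$, so its mean converges. Its variance is $O(1/N)$, by the Gaussian Poincaré inequality in $g$ and bounded differences in $h$. It therefore converges in $L^1$.

Dropping the last term of (11) gives the lower bound. For the upper bound, take a finite $\delta$-net of $[-1,1]^K$. For each $\sigma$, some point $y$ of the net makes the last term at most $\|Y\|\delta^2/2$. Sum over the net, let $N\to\infty$, and then let $\delta\to0$. ∎

The eigenvalues of $X_K$ are $1+2a\cos(\pi j/(K+1))$, $1\le j\le K$, and they are positive for $a\le1/2$. Thus $A_K=\lim_NF_N[X_K]$ is given by Lemma B, and Theorem 1 yields
$$
A_K\le\liminf F_N\le\limsup F_N\le A_K+CK^{-1/3}.
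$$
This proves (5) and the error bound. Almost sure and $L^1$ convergence follow from Lemma A2 with $q=4$ and the Borel–Cantelli lemma. ∎

### Appendix C. Proof of Theorem 3

(i) We have $Z_N[\|m\|_\infty\le\varepsilon]\le Z_\emptyset$. By Lemmas A1, A2 and B, with probability tending to one,
$$
N^{-1}\ln Z_N[\|m\|_\infty\le\varepsilon]\le F^G+C\varepsilon . \tag{12}
$$
Since $\ln Z_N$ concentrates, it suffices to take $\eta=\varepsilon$ with $C\varepsilon<\liminf F_N-F^G$.

(ii) We first show that an independent random field always raises the free energy by an extensive amount.

**Lemma C.** *Let $W$ be deterministic, and let $\sigma^{(i)}$ denote $\sigma$ with spin $i$ flipped. Suppose that $\sum_i|W(\sigma)-W(\sigma^{(i)})|\le LN$ for all $\sigma$. Let $\zeta$ be a diluted pattern, and put $\phi(s)=\mathbb E\ln\langle e^{s(\zeta,\sigma)}\rangle_W$, where $\langle\cdot\rangle_W$ has weights proportional to $e^W$. Then $\phi$ is even, and $\phi'(s)\ge Nvs\,e^{-6s-L}$ for $s\ge0$.*

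*Proof.* Evenness follows from the symmetry of $\zeta$. Under the weights $e^{W+s(\zeta,\sigma)}$ we have $\langle\sigma_i\rangle=\tanh(y_i+s\zeta_i)$, with $y_i$ independent of $\zeta_i$. Since $\ln\mathrm{sech}^2$ is 2-Lipschitz,
$$
\mathbb E\,\zeta_i\langle\sigma_i\rangle=\frac v2\,\mathbb E\int_{-s}^s\mathrm{sech}^2(y_i+t)\,dt\ \ge\ vs\,e^{-4s}\,\mathbb E\big(1-\langle\sigma_i\rangle^2\big).
$$
The variance of $\sigma_i$ is at least the mean of its conditional variance given the other spins. The latter equals $\mathrm{sech}^2h_i\ge e^{-2|h_i|}$, where the local field satisfies $2|h_i|\le|W(\sigma)-W(\sigma^{(i)})|+2s$. By convexity, $\sum_ie^{-2|h_i|}\ge Ne^{-L-2s}$. Summing over $i$ proves the claim. ∎

Fix $\mu$ and let $q(\sigma)=a(m^{\mu-1}+m^{\mu+1})$. The exponent in (1) equals
$$
U+\beta N\big[q\,m^\mu+\tfrac12(m^\mu)^2\big],
$$
where $U$ and $q$ do not involve $\xi^\mu$. The function $q$ takes values in a deterministic set of $4N+1$ points of $[-2a,2a]$. Fix such a point $q_0$ with $|q_0|\ge a\eta/2$, and put $W=U-\beta N|q-q_0|$. Since $|m^\mu|\le1$, for $\eta'\le1$ we have
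$$
Z_N[q=q_0,\ |m^\mu|\le\eta']\le e^{\beta\lambda\eta'N}\,\mathsf E_\sigma e^W,\qquad
Z_N\ge\big\langle e^{\beta q_0(\xi^\mu,\sigma)}\big\rangle_W\,\mathsf E_\sigma e^W . \tag{13}
$$

Condition on the other patterns, and suppose that their matrix has norm at most $B\sqrt N$. Then $U=\frac12(\sigma,J_0\sigma)$ with $\|J_0\|\le\beta\lambda B^2$, so Lemma C applies with $L=4\beta(\lambda B^2+a)$. It gives
$$
\phi(\beta q_0)\ge\phi(\beta a\eta/2)\ge c_\eta N
$$
for some $c_\eta>0$. Changing one entry of $\xi^\mu$ changes the logarithm of the Gibbs average in (13) by at most $4a\beta$. By the bounded differences inequality, this logarithm exceeds $c_\eta N/2$ except with exponentially small probability.

Choose $\eta'=\min\{1,c_\eta/(4\beta\lambda)\}$. The ratio of the two partition functions in (13) is then at most $e^{-c_\eta N/4}$. A union bound over $\mu$ and $q_0$ shows that typical configurations satisfy, for all $\mu$,
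$$
|m^{\mu-1}+m^{\mu+1}|\ge\eta/2\ \Longrightarrow\ |m^\mu|>\eta' .
$$
Consequently, if $|m^\mu|\ge\eta$, then either $|m^{\mu+2}|\ge\eta/2$ or $|m^{\mu+1}|>\eta'$. Repeating this step $k$ times, each time with the new threshold, proves (ii). ∎

### Appendix D. Proof of Theorem 4

**Part (i).** It suffices to find $\kappa\in(0,1]$ such that
$$
\limsup_{N\to\infty}F_N[(\lambda+\kappa)I_K]\le F^G\qquad\text{for every }K. \tag{14}
$$
Indeed, $X_K\le\lambda I_K$, so Theorem 1 then gives $F_N\to F^G$. Moreover, (10) with $\varepsilon$ small shows that the set $\|m\|_\infty\ge\eta$ has vanishing Gibbs weight.

Suppose $T>T_c$, and choose $\kappa$ with $\beta v(\lambda+\kappa)\le1$. For a symmetric law $\nu$, Jensen's inequality over the signs of the fields gives
$$
\mathcal F(\rho,\nu)\le F^G+\int\ln\cosh h\,\nu(dh)\le F^G+\tfrac12\int h^2\,\nu(dh).
$$
Inserting this in Lemma B proves (14).

Suppose now $\alpha>\alpha_*$. Realize a diluted entry as $\xi=\mathrm{sign}(\gamma)\mathbf 1_{|\gamma|>\tau_d}$. Since $\mathbb E|\gamma|\mathbf 1_{|\gamma|>\tau_d}=\sqrt{2/\pi}\,e^{-\tau_d^2/2}$, we have
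$$
\xi=\mathbb E\big[\sqrt{vr_d}\,\gamma\,\big|\,\xi\big].
$$
Comparing variances shows that $r_d>1$. The logarithm of the partition function in (14) is convex in the $K$ diluted patterns. By Jensen's inequality, $F_N[(\lambda+\kappa)I_K]$ is therefore at most the free energy of the orthogonally invariant matrix
$$
J'=J+\frac\Theta N\,\Xi^{\mathsf T}\Xi,\qquad\Theta=\beta vr_d(\lambda+\kappa),
$$
where $\Xi$ is an independent $K\times N$ standard Gaussian matrix. This matrix has limiting law $\rho$, and $J'\ge J$. So (14) follows from Theorem 0 once we exclude outliers above the upper edge $t_+$ of $\rho$.

We use the standard criterion for finite-rank perturbations [18]. For $t>t_+$ and large $N$, the matrix $t-J'$ is positive definite if and only if
$$
\frac\Theta N\,\Xi(t-J)^{-1}\Xi^{\mathsf T}<I_K .
$$
The left side converges almost surely to $\Theta G(t)I_K$. It remains to show that $\Theta G<1$ on $(t_+,\infty)$.

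If this fails, then $G(t_1)=1/\Theta$ for some $t_1>t_+$. As $\Theta>\beta v\lambda$, the function $R$ is analytic near $[0,1/\Theta]$, so (3) extends to all $t\ge t_1$. Differentiating (3) and using $G'<0$ gives $z^2R'(z)<1$ at $z=1/\Theta$, that is,
$$
\frac\alpha\pi\int_0^\pi\Big(\frac{x(\theta)}{r_d(\lambda+\kappa)-x(\theta)}\Big)^2d\theta<1 .
$$
For small $\kappa$, chosen independently of $K$, this contradicts $\alpha>\alpha_*$.

**Parts (ii) and (iii).** Let $b=\beta\lambda$ and $\alpha\le1$. For finitely supported $h$, put
$$
\Gamma(h)=\mathbb E\ln\cosh(h,\xi)-\frac{|h|^2}{2b},\qquad
\Gamma^g(h)=\mathbb E\ln\cosh(\sqrt v\,|h|\gamma)-\frac{|h|^2}{2b}.
$$
Let $F_0=\max\Gamma^g$, attained at $|h|=s_*$. Expansion at the origin shows that $s_*>0$ if $T<T_c$. If $T\ge T_c$, then $F_0=s_*=0$. We need three estimates.

*An upper bound.* For an interval $I\subset[0,\infty)$, with probability tending to one,
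$$
\frac1N\ln Z_N[\|m\|_\infty\in I]\le\sup\big\{\Gamma(h):|h|\le bB,\ \|h\|_\infty\in bI\big\}+\omega(\alpha), \tag{15}
$$
where $\omega(\alpha)\to0$ as $\alpha\to0$.

To see this, take a $\sqrt\alpha$-net inside $\{y\in\mathbb R^P:|y|\le B,\ \|y\|_\infty\in I\}$ with at most $(1+2B/\sqrt\alpha)^P$ points. When $\Lambda\le B$, the inequality $X\le\lambda I_P$ and the identity (11) bound the restricted partition function by
$$
\sum_y\exp\Big\{\frac{bN}2(\alpha-|y|^2)+\sum_i\ln\cosh\big[b(y,\xi_i)\big]\Big\}.
$$
The terms of the inner sum are i.i.d. and uniformly sub-Gaussian. So this sum exceeds its mean by $Nt$ with probability at most $e^{-cNt^2}$. A union bound with $t^2=C\alpha\ln(1+2B/\sqrt\alpha)$ proves (15). The same argument for Gaussian patterns gives
$$
F^G\le F_0+\omega(\alpha). \tag{16}
$$

*A lower bound.* Let $h$ be supported on $\{1,\dots,L\}$, and put $M_\mu=\mathbb E\,\xi^\mu\tanh(h,\xi)$ for $\mu\in\mathbb Z$. Delete all other patterns, and apply the Gibbs variational principle to the product measure with means $\tanh(h,\xi_i)$. By the law of large numbers,
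$$
\liminf F_N\ge\frac\beta2(M,X_LM)-(h,M)+\mathbb E\ln\cosh(h,\xi).
$$
We have $(M,X_LM)=\lambda|M|^2-a\sum_{\mu\in\mathbb Z}(M_{\mu+1}-M_\mu)^2$, and $\frac b2|M|^2-(h,M)\ge-|h|^2/(2b)$. If $\xi'$ is $\xi$ with entries $\mu$ and $\nu$ exchanged, then
$$
|M_\mu-M_\nu|=\tfrac12\big|\mathbb E(\xi^\mu-\xi^\nu)[\tanh(h,\xi)-\tanh(h,\xi')]\big|\le v\,|h_\mu-h_\nu| .
$$
Choose $h_\mu=s_*\sqrt{2/(L+1)}\,\sin\frac{\pi\mu}{L+1}$ for $1\le\mu\le L$. Then $|h|=s_*$ and $\sum_\mu(h_{\mu+1}-h_\mu)^2\le\pi^2s_*^2/L^2$. Hence, for every $\alpha$,
$$
\liminf F_N\ge F_0+\big[\Gamma(h)-\Gamma^g(h)\big]-\frac C{L^2}. \tag{17}
$$
The bracket vanishes as $L\to\infty$ by the central limit theorem. In particular, $\liminf F_N\ge F_0$.

*A comparison formula.* As in Haagerup's approach to the Khintchine inequality [19], we pass to characteristic functions. Integrating the Fourier representation of $\mathrm{sech}^2$ twice gives
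$$
\ln\cosh y=\int_0^\infty\frac{1-\cos ty}{t\sinh(\pi t/2)}\,dt .
$$
With $\varphi(y)=d+v\cos y$, it follows that
$$
\Gamma(h)-\Gamma^g(h)=\int_0^\infty\Big[e^{-vt^2|h|^2/2}-\prod_\mu\varphi(th_\mu)\Big]\frac{dt}{t\sinh(\pi t/2)} . \tag{18}
$$

*Proof of (ii).* We have $\ln\varphi(y)=-vy^2/2+v(1-3v)y^4/24+O(y^6)$, and $v>1/3$. Thus $0<\varphi(y)\le e^{-vy^2/2-cy^4}$ near the origin.

The sine profile satisfies $\|h\|_\infty\le s_*\sqrt{2/L}$ and $\sum_\mu h_\mu^4\ge s_*^4/L$. For large $L$, the integrand of (18) is therefore nonnegative for $t\le c\sqrt L$, and is at least $c/L$ on $[1,2]$. The range $t>c\sqrt L$ contributes $O(e^{-c\sqrt L})$.

So localizing the profile gains an amount of order $1/L$ in (17), at a cost of order $1/L^2$. Fixing $L$ large gives $\liminf F_N\ge F_0+2\delta$, with $\delta>0$ independent of $\alpha$. By (16), $\liminf F_N\ge F^G+\delta$ for small $\alpha$. The constant in (12) is uniform for $\alpha\le1$, so $\eta$ can be chosen independently of $\alpha$.

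*Proof of (iii).* By (15), Lemma A2 and the bound $\liminf F_N\ge F_0$, it suffices to show that $\Gamma(h)\le F_0-c_\eta$, for some $c_\eta>0$, whenever $|h|\le bB$ and $|h_\mu|\ge b\eta$ for some $\mu$.

Let $T\ge T_c$, so that $1/b\ge v$ and $F_0=0$. The function $y^2/2-\ln\cosh y$ is convex. Conditioning on $\xi^\mu$ gives
$$
\Gamma(h)\le-\mathbb E\big[\tfrac12(h,\xi)^2-\ln\cosh(h,\xi)\big]\le-v\big[\tfrac12h_\mu^2-\ln\cosh h_\mu\big]\le-c_\eta .
$$

Let now $d\ge2/3$. The even function $\ln\frac{2+\cos y}3+\frac{y^2}6$ vanishes at $0$ and has second derivative $\frac{(1-\cos y)^2}{3(2+\cos y)^2}$. It is therefore positive for $y\ne0$. As $3v\le1$, convexity of the exponential gives
$$
\varphi(y)=1-3v+3v\,\frac{2+\cos y}3>1-3v+3v\,e^{-y^2/6}\ge e^{-vy^2/2}\qquad(y\ne0).
$$
Applying this in (18) to all factors but the $\mu$-th, we obtain
$$
\Gamma(h)\le F_0-\int_0^\infty e^{-vt^2b^2B^2/2}\Big[\varphi(th_\mu)-e^{-vt^2h_\mu^2/2}\Big]\frac{dt}{t\sinh(\pi t/2)} .
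$$
The integral is positive and continuous in $h_\mu$ on the compact set $b\eta\le|h_\mu|\le bB$. It is thus bounded below by some $c_\eta>0$. ∎
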